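# From repeated channel uses to exact multiparameter precision limits

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the estimation of several parameters of a finite-dimensional quantum channel which may be used $n$ times. At every regular point of a smooth family of channels, we compute the leading term of the local minimax mean square error. Exactly two cases occur. In the first, the error is $C_S/n$, where $C_S$ is a channel version of the Holevo bound, given by a semidefinite program involving one use of the channel. In the second, it is $C_H/n^2$, where $C_H$ is the infimum of the first Dirichlet eigenvalues of the sections of a joint numerical range. The lower bounds hold for all strategies, including those with indefinite causal order, and parallel strategies attain them locally. The optimal strategies are repeated interactions between a meter and a chain of probes, and the two cases correspond to the scales $\sqrt h$ and $h$ in the continuous limit of Attal and Pautrat. We apply the results to lossy probes and to the estimation of a von Neumann measurement.

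## Contents

I. **Introduction**

II. **Repeated uses of an unknown channel**
- II.1 Strategies and risks
- II.2 Structure of the output vectors
- II.3 The two constants

III. **From the chain of probes to a continuous meter**
- III.1 Repeated interactions with a meter
- III.2 The scale $\sqrt h$
- III.3 The scale $h$
- III.4 Localization

IV. **Precision theorems**
- IV.1 The standard quantum limit
- IV.2 The Heisenberg limit
- IV.3 Lossy probes
- IV.4 Estimation of a von Neumann measurement

## I. Introduction

The basic question of quantum metrology is how well the parameters of a quantum evolution can be estimated from $n$ uses of it. For $n$ copies of a *state*, the asymptotic answer is the Holevo bound ([Hol], [K-G], [YFG]). For a *channel with one parameter*, a long line of work ([F-I], [DKG], [D-M], [ZZPJ]) led to the exact asymptotics of the quantum Fisher information [Z-J]. Its leading term is improved neither by adaptive control ([Z-J], [KGAD]) nor by indefinite causal order [WLP].

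For channels with several parameters the question has remained open; it is among the problems listed at the end of [KGAD]. Different parameters ask for different probes and different measurements. Moreover, when the error is of order $n^{-2}$, the Fisher information no longer gives the attainable constant ([Ha1], [GDWB]).

At order $1/n$, lower bounds for adaptive strategies were found in [K-W] and [A-D]. The attainability of the first is studied in [Ha2]. The second accounts for the incompatibility of probes but not for that of measurements. The estimation of a single function of the parameters under Markovian noise is treated in [Abb]. Optimization programs over strategies with a given number of uses appear in [Li], [Tan] and [H-O].

At order $n^{-2}$, the condition for this scaling and the best codes for locally unbiased estimation under Markovian noise are given in [GZJD]. The minimax constant is known for one unitary parameter [GDWB]. For several parameters it has been studied in noiseless models with commuting generators or group symmetry ([GD1], [GD2]). To our knowledge, no formula for the attainable error of a general family was known in either regime.

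In this article we obtain both formulas. Call a direction in parameter space *standard* if its generator lies in the Kraus span of the channel $\mathcal N$. If a standard direction exists, the optimal error is asymptotic to $C_S/n$. The constant is given by Holevo's formula, with the covariance of the observables $X_j$ replaced by
$$
\big\langle\psi,\big(\mathcal N^*(X_iX_j)-\mathcal N^*(X_i)\mathcal N^*(X_j)\big)\psi\big\rangle .
$$
If no standard direction exists, the optimal error is asymptotic to
$$
n^{-2}\,\inf_y\lambda_1(K_y).
$$
Here $K_y$ is the set of mean values of the generators over the inputs which leave the environment in a given state, and $\lambda_1$ is the first Dirichlet eigenvalue. For noncommuting generators, feedback is known to improve the Fisher information matrix [Yua]. Our second formula shows that it does not improve the local minimax constant.

The guiding idea comes from Attal and Pautrat [A-P]. When an interaction is repeated $1/h$ times, its different parts survive in the limit at different scales. Terms which excite the chain must be of size $\sqrt h$, and become noises. Terms which do not must be of size $h$, and become a Hamiltonian. We put $h=1/n$ and apply this separation to the change of the channel caused by a change of the parameter. It gives the lower bounds, and it also tells us how to couple a meter to the probes so that the limit evolution translates the meter by the unknown parameter.

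Several other ingredients are borrowed. Optimizing over Kraus representations goes back to [F-I]. Gram matrix and purification forms of the Holevo bound are found in [Mat], [GZJD] and [Zho], and its combination with the van Trees inequality in [G-G]. Transferring a local parameter to a continuous system was used for qubit states in [GJK]. The codes of subsection III.3 extend those of [ZZPJ] and [Z-J]. Band limitation is the tool of [GDWB] for one generator, and its use for noncommuting matrices is familiar from the Weyl calculus [And]. Dirichlet problems arise in special models in [GD1], [GD2] and [Chr].

The plan is the following. Section II sets up the model, proves two lemmas valid for every strategy, and defines the constants. Section III constructs the optimal strategies. Section IV states the main results, Theorems 8 and 9, proves the lower bounds, and ends with two applications.

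## II. Repeated uses of an unknown channel

### II.1 Strategies and risks

Let $A$ and $B$ be finite-dimensional Hilbert spaces, with $d=\dim A$. Scalar products are antilinear on the left. Operators are extended to tensor products without change of notation.

We are given a smooth family of channels $\mathcal N_\theta$ from $A$ to $B$, indexed by an open subset of $\mathbb R^m$. The derivatives $\partial_1\mathcal N_\theta,\dots,\partial_m\mathcal N_\theta$ are assumed linearly independent. The point under study is taken as the origin.

A *parallel* strategy prepares a state of $n$ inputs and an ancilla, applies $\mathcal N_\theta^{\otimes n}$, and measures. An *adaptive* strategy may perform any operation between successive uses. Both are contained in the following notion, which also covers indefinite causal order ([CDP], [BMQ]).

Let $\mathcal K$ be the space of operators from $A$ to $B$, with the Hilbert–Schmidt product. A linear map $T(\rho)=\sum_aK'_a\rho K_a^*$ has Choi operator $J(T)=\sum_a|K'_a\rangle\langle K_a|$ on $\mathcal K$. A *strategy* is a measure $M$ on $\mathbb R^m$, with values in the positive operators on $\mathcal K^{\otimes n}$, such that
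$$
w(T_1,\dots,T_n):=\operatorname{tr}\big[M(\mathbb R^m)\,J(T_1)\otimes\dots\otimes J(T_n)\big]
$$
equals $1$ whenever all the $T_l$ are channels. Its estimate $\hat\theta$ has law $\operatorname{tr}[M(\cdot)J(\mathcal N_\theta)^{\otimes n}]$.

The minimax risk is
$$
R_n(\delta)=\inf_M\ \sup_{|\theta|\le\delta}\mathbb E_\theta|\hat\theta-\theta|^2 .
$$
Restricting the class of strategies defines $R_n^{\rm ad}$ and $R_n^{\rm par}$. These functions increase with $\delta$, and
$$
R_n\le R_n^{\rm ad}\le R_n^{\rm par}.
$$
A positive definite weight matrix in the loss can be removed by a linear change of parameter. Projecting $\hat\theta$ onto the ball of radius $\delta$ cannot increase the loss, so in lower bounds we assume that $M$ is supported in this ball.

### II.2 Structure of the output vectors

Fix a strategy and a finite-dimensional space $E$. By Naimark's theorem, $M(\cdot)=\Lambda^*\Pi(\cdot)\Lambda$, where $\Pi$ is a projection-valued measure on a space $\mathcal G$. The operators $Q_j=\int x_j\,\Pi(dx)$ are bounded, self-adjoint and commuting.

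An operator $U:A\to B\otimes E$ is a vector of $\mathcal K\otimes E$. We define the multilinear map
$$
\Psi(U_1,\dots,U_n)=(\Lambda\otimes I)(U_1\otimes\dots\otimes U_n)\in\mathcal G\otimes E^{\otimes n},
$$
and write $\Psi[U]=\Psi(U,\dots,U)$. Then
$$
\langle\Psi(U_1,\dots,U_n),\Psi(U_1',\dots,U_n')\rangle=w(T_1,\dots,T_n),\qquad T_l(\rho)=\operatorname{tr}_EU_l'\rho U_l^*.
$$
If an isometry $V$ dilates $\mathcal N_\theta$, then $\Psi[V]$ is a unit vector in which $Q$ has the law of $\hat\theta$.

Part (iii) of the next lemma is a discrete Itô isometry. It needs no causal order.

**Lemma 1.** *(i) We have $\|\Psi(U_1,\dots,U_n)\|\le\prod_l\|U_l\|$.*

*(ii) If $U_l^*U_l'=c_lI$ for every $l$, then $\langle\Psi(U_1,\dots,U_n),\Psi(U'_1,\dots,U'_n)\rangle=\prod_lc_l$.*

*(iii) Let $V$ be an isometry, and put $\Phi(D)=\sum_l\Psi(V,\dots,D,\dots,V)$, with $D$ in position $l$. There is a density matrix $\rho$ on $A$, continuous in $V$, such that*
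$$
\langle\Psi[V],\Phi(D)\rangle=0,\qquad\langle\Phi(D),\Phi(D')\rangle=n\operatorname{tr}(\rho D^*D')
$$
*whenever $V^*D=V^*D'=0$.*

**Proof.** If $\|U_l\|\le1$, the map $\operatorname{tr}_EU_l\cdot U_l^*$ can be completed to a channel by adding a completely positive map. Since $M(\mathbb R^m)\ge0$, this gives (i).

Suppose that $\operatorname{tr}T(\rho)=c\operatorname{tr}\rho$ for all $\rho$, and let $T^0$ be the completely depolarizing channel. Write $T-cT^0=T'+iT''$, where $T',T''$ preserve hermiticity and have traceless values. As $J(T^0)$ is positive definite, $T^0+\varepsilon T'$ and $T^0+\varepsilon T''$ are channels for small $\varepsilon$. Thus $T$ is a linear combination of channels whose coefficients sum to $c$. Multilinearity of $w$ gives (ii).

In (iii), the first identity follows from (ii). So does the vanishing of the terms in which $D$ and $D'$ occupy different positions. Now put the channel dilated by $V$ in every position except $l$. The functional $T\mapsto w(\dots,T,\dots)$ vanishes when $\operatorname{tr}\circ T=0$. It is therefore of the form $\operatorname{tr}T(\rho_l)$ for a unique matrix $\rho_l$, which is continuous in $V$. The functional is nonnegative on completely positive maps and equals $1$ on channels, so $\rho_l$ is a density matrix. Take $\rho=\frac1n\sum_l\rho_l$. ∎

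**Lemma 2.** *If $U,V$ are isometries and $\|I-V^*U\|\le\varepsilon$, then*
$$
\|\Psi[U]-\Psi[V]\|^2\le2\big((1+\varepsilon)^n-1\big).
$$

**Proof.** Put $U'=U+V(I-V^*U)$. Then $V^*U'=I$, so $\langle\Psi[V],\Psi[U']\rangle=1$. The left-hand side is therefore $2\operatorname{Re}\langle\Psi[V],\Psi[U']-\Psi[U]\rangle$. Expand $\Psi[U']$ multilinearly and use Lemma 1(i) with $\|U'-U\|\le\varepsilon$. ∎

### II.3 The two constants

Suppose that the rank of $J(\mathcal N_\theta)$ is constant near $0$. We can then choose smooth isometries $V_\theta:A\to B\otimes E$ dilating $\mathcal N_\theta$, with linearly independent Kraus operators. Define the Hermitian *generators* and the *Kraus span* by
$$
H_j(\theta)=iV_\theta^*\partial_jV_\theta,\qquad\mathcal S_\theta=\{V_\theta^*gV_\theta:\ g\text{ Hermitian on }E\}.
$$
Another choice of $V_\theta$ changes $H_j(\theta)$ only by an element of $\mathcal S_\theta$. We omit the argument $\theta$ when it is $0$.

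The origin is *regular* if, besides the rank, the dimensions of $\mathcal S_\theta$ and of $\mathcal S_\theta+\operatorname{span}_{\mathbb R}\{H_j(\theta)\}$ are constant near it. Ranks are lower semicontinuous, so the regular points of any family form a dense open set. **From now on the origin is regular.** It is of *standard type* if $v\cdot H\in\mathcal S$ for some nonzero $v\in\mathbb R^m$, and of *Heisenberg type* otherwise.

*The constant $C_S$.* Let $R$ be a copy of $A$. Consider a unit vector $\psi\in A\otimes R$ and Hermitian operators $X_1,\dots,X_m$ on $B\otimes R$. We call $(\psi,X)$ *admissible* if
$$
2\operatorname{Re}\langle\partial_iV\psi,X_jV\psi\rangle=\delta_{ij}.\tag{1}
$$
The left-hand side is the derivative of the mean of $X_j$ in the output state. Admissible pairs exist with $\psi$ maximally entangled, because the $\partial_i\mathcal N$ are independent. Put
$$
Y_j=V^*X_jV=\mathcal N^*(X_j),\qquad\zeta_j=X_jV\psi-VY_j\psi,\qquad Z_{ij}=\langle\zeta_i,\zeta_j\rangle .\tag{2}
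$$
Thus $Z$ is the matrix displayed in the introduction. We define
$$
C_S=\inf\{\operatorname{tr}\Sigma:\ (\psi,X)\text{ admissible},\ \Sigma\text{ real symmetric},\ \Sigma\ge Z\}.
$$
When $d=1$ the channel is a state, $Z$ is the complex covariance matrix of the $X_j$, and $C_S$ is the Holevo bound.

For $v\in\mathbb R^m$ and $g$ Hermitian on $E$, put $D(v,g)=\partial_vV+igV$. Consider the real vector space
$$
\mathcal T=\{(v,g):V^*D(v,g)=0\}=\{(v,g):v\cdot H=V^*gV\}.
$$
Choose a basis $(v_a,g_a)$ of $\mathcal T$, and put $D_a=D(v_a,g_a)$ and $G(\rho)_{ab}=4\operatorname{tr}(\rho D_a^*D_b)$.

**Proposition 3.** *The constant $C_S$ is the minimum of $\operatorname{tr}\Sigma$ over density matrices $\rho$, real symmetric matrices $\Sigma$ and complex matrices $N$ such that*
$$
\begin{pmatrix}G(\rho)&N\\N^*&\Sigma\end{pmatrix}\ge0,\qquad\operatorname{Re}N_{aj}=(v_a)_j.\tag{3}
$$
*At a point of standard type, $0<C_S<\infty$.*

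**Proof.** Let $(\psi,X)$ be admissible, let $\Sigma\ge Z$, and let $\rho$ be the marginal of $\psi$. Since $V^*D_a=0$ and $g_a$ commutes with $X_j$,
$$
2\operatorname{Re}\langle D_a\psi,\zeta_j\rangle=2\operatorname{Re}\langle D_a\psi,X_jV\psi\rangle=(v_a)_j .
$$
The Gram matrix of the vectors $2D_a\psi$ and $\zeta_j$ then gives (3).

Conversely, assume (3). Replacing $\rho$ by $(1-\varepsilon)\rho+\varepsilon I/d$ and $\Sigma$ by $\Sigma/(1-\varepsilon)$ preserves (3), so we may assume that $\rho$ is invertible. Let $\psi$ purify $\rho$, and put
$$
\zeta_j=\sum_a\big(G(\rho)^+N\big)_{aj}\,2D_a\psi,
$$
where $+$ denotes the pseudo-inverse. By the Schur complement criterion, $\langle2D_a\psi,\zeta_j\rangle=N_{aj}$ and the Gram matrix of the $\zeta_j$ is at most $\Sigma$. Also $V^*\zeta_j=0$. It remains to realize these vectors in the form (2).

The real functional $(v,g)\mapsto v_j-2\operatorname{Re}\langle D(v,g)\psi,\zeta_j\rangle$ vanishes on $\mathcal T$. Since $\rho$ is invertible, $\mathcal T$ is the kernel of $(v,g)\mapsto V^*D(v,g)\psi$. Hence the functional equals $2\operatorname{Re}\langle V^*D(v,g)\psi,\phi_j\rangle$ for some $\phi_j\in A\otimes R$. With $\chi_j=\zeta_j+V\phi_j$, we get
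$$
2\operatorname{Re}\langle D(v,g)\psi,\chi_j\rangle=v_j\qquad\text{for all }(v,g).\tag{4}
$$

Expand $V\psi=\sum_k\xi_k\otimes e_k$ and $\chi_j=\sum_k\chi_{jk}\otimes e_k$ in an orthonormal basis of $E$. The $\xi_k$ are linearly independent, because the Kraus operators are and $\rho$ is invertible. For $v=0$, equation (4) says that the matrix $(\langle\xi_k,\chi_{jl}\rangle)_{k,l}$ is Hermitian. Therefore $\xi_k\mapsto\chi_{jk}$ extends to a Hermitian operator $X_j$ on $B\otimes R$, and $X_jV\psi=\chi_j$. For $g=0$, equation (4) is (1). Finally $Y_j\psi=V^*\chi_j=\phi_j$, so (2) gives back our vectors $\zeta_j$.

The minimum is attained, since the solutions of (3) with bounded $\operatorname{tr}\Sigma$ form a compact set. If $\Sigma=0$, then $N=0$ and all the $v_a$ vanish. This is excluded at a point of standard type. ∎

*The constant $C_H$.* Assume that the origin is of Heisenberg type. Choose operators $S_a=V^*g_aV$, $1\le a\le s$, which together with $I$ form a basis of $\mathcal S$. Put $F=(H_1,\dots,H_m,S_1,\dots,S_s)$ and
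$$
K=\{\operatorname{tr}(\rho F):\rho\text{ a density matrix}\}\subset\mathbb R^m\times\mathbb R^s,\qquad K_y=\{p:(p,y)\in K\}.
$$
The set $K$ is compact and convex. It has nonempty interior, because $I$ and the components of $F$ are linearly independent. For a convex set $O\subset\mathbb R^m$, let
$$
\lambda_1(O)=\inf\{\|\nabla f\|_2^2:\ f\in C_c^\infty(\operatorname{int}O),\ \|f\|_2=1\},
$$
with $\inf\emptyset=\infty$. We define
$$
C_H=\inf_y\lambda_1(K_y)\in(0,\infty).
$$

## III. From the chain of probes to a continuous meter

### III.1 Repeated interactions with a meter

We first suppose that a point $\tau$ close to $\theta$ is known. Let $\alpha\in\{\frac12,1\}$.

Say that $c$ is *locally attainable at order $\alpha$* if there is $\delta_0>0$ with the following property. For every $L$, every $n\ge n(L)$ and every $|\tau|\le\delta_0$, there is a parallel strategy, measurable in $\tau$, whose estimate always satisfies $|\hat\theta-\tau|\le Ln^{-\alpha}$, and for which
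$$
\mathbb E_\theta|\hat\theta-\theta|^2\le c\,n^{-2\alpha}\qquad\text{whenever }|\theta-\tau|\le Ln^{-\alpha}.
$$

Put $h=1/n$ and $\theta=\tau+h^\alpha u$. The *meter* is $L^2(\mathbb R^m,dp)$, with momentum $P=p$ and position $i\nabla_p$. It starts in a unit vector $f\in C_c^\infty(\mathbb R^m)$.

One interaction goes as follows. Controlled by $p$, a fresh probe and its ancilla are prepared in a state $\psi(p)$. The probe goes through the channel. A controlled unitary $U(p)$ is applied to the output and the ancilla, which are then discarded. This multiplies the kernel $\varrho(p,p')$ of the state of the meter by
$$
\langle\omega(p'),\omega(p)\rangle,\qquad\omega(p)=U(p)V_\theta\psi(p).
$$
We repeat the interaction $n$ times. All operations are controlled by the same variable, so all the preparations can be made first, and the strategy is parallel.

**Lemma 4.** *Let $\Sigma\ge0$ be a real matrix. Suppose that*
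$$
\langle\omega(p'),\omega(p)\rangle=1-h\Big(iu\cdot(p-p')+\tfrac12(p-p')\cdot\Sigma(p-p')\Big)+o(h),\tag{5}
$$
*uniformly for $p,p'\in\operatorname{supp}f$, $|\tau|\le\delta_0$ and $u$ bounded. Then every $c>\operatorname{tr}\Sigma+\|\nabla f\|_2^2$ is locally attainable at order $\alpha$.*

Condition (5) says that one interaction is $\mathrm{id}+h\mathcal L+o(h)$ on kernels, with the Lindblad generator
$$
\mathcal L(\varrho)=-i[u\cdot P,\varrho]-\tfrac12\sum_{i,j}\Sigma_{ij}[P_i,[P_j,\varrho]].
$$
This is the situation of [A-P, section IV.5], in a case where the limit can be computed directly.

**Proof.** Translate the final state of the meter by $-u$. By (5), its kernel converges uniformly to
$$
f(p)\overline{f(p')}\,e^{-\frac12(p-p')\cdot\Sigma(p-p')}.
$$
This is the state $f$ translated by a centred Gaussian vector of covariance $\Sigma$. Its position has second moment $\operatorname{tr}\Sigma+\|\nabla f\|_2^2$.

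The convergence holds in Hilbert–Schmidt norm. Density operators which converge weakly to a density operator converge in trace norm. The limit does not depend on $(\tau,u)$, so the trace norm convergence is uniform as well.

Measure the position of the untranslated meter. Let $\hat u$ be the projection of the result onto the ball of radius $L$, and put $\hat\theta=\tau+h^\alpha\hat u$. For $|u|\le L$, the loss $|\hat u-u|^2$ is at most $4L^2$, and at most the loss before projection. The lemma follows. ∎

### III.2 The scale $\sqrt h$

The meter will add up the observables $X_j$ after the channel and subtract the observables $Y_j$ before it. The fluctuations of the input then cancel, and only the noise added by the channel remains.

**Proposition 5.** *Every $c>C_S$ is locally attainable at order $\frac12$, with an input state which does not depend on $\tau$.*

**Proof.** Choose an admissible pair $(\psi,X)$ and a real $\Sigma>Z$ with $\operatorname{tr}\Sigma<c$. Choose $f$ so spread out that $\operatorname{tr}\Sigma+\|\nabla f\|_2^2<c$. The vector $\psi$ and the operators $Y_j$ of (2) stay fixed.

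For $\tau$ near $0$, write $\xi=V_\tau\psi$. We claim that the $X_j$ can be modified, continuously in $\tau$, so that the vectors $\zeta_j=X_j\xi-V_\tau Y_j\psi$ satisfy
$$
2\operatorname{Re}\langle\partial_iV_\tau\psi,X_j\xi\rangle=\delta_{ij},\qquad\langle\xi,\zeta_j\rangle=0,\qquad\langle\zeta_i,\zeta_j\rangle=\Sigma_{ij}.\tag{6}
$$
The first two conditions hold at $\tau=0$. A real linear recombination of the $X_j$, close to the identity, restores the first. Adding small real scalars restores the second and preserves the first. The resulting Gram matrix $Z(\tau)$ is still below $\Sigma$.

For the third condition, add an ancilla $\mathbb C\Omega\oplus\mathbb C^m$ in the state $\Omega$. Let $\zeta'_j\in\mathbb C^m$ be the columns of $(\Sigma-Z(\tau))^{1/2}$, and add $|\zeta_j'\rangle\langle\Omega|+|\Omega\rangle\langle\zeta_j'|$ to $X_j$. This replaces $\zeta_j$ by $\zeta_j\otimes\Omega+\xi\otimes\zeta'_j$, and proves the claim.

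Write $X_p=p\cdot X$, and likewise $Y_p$ and $\zeta_p$. We take
$$
\psi(p)=e^{i\sqrt h\,Y_p}\psi,\qquad U(p)=e^{-ihq(p)}e^{-i\sqrt h\,X_p},\qquad q(p)=\operatorname{Im}\langle X_p\xi,V_\tau Y_p\psi\rangle.
$$
Put $D=\partial_uV_\tau$. Taylor's formula gives, with the required uniformity,
$$
\omega(p)=\xi+\sqrt h\,a(p)+h\,b(p)+O(h^{3/2}),
$$
where $a(p)=D\psi-i\zeta_p$ and
$$
b(p)=\tfrac12\partial_u^2V_\tau\psi-\tfrac12X_p^2\xi-\tfrac12V_\tau Y_p^2\psi+X_pV_\tau Y_p\psi-iX_pD\psi+iDY_p\psi-iq(p)\xi .
$$

The $\omega(p)$ are unit vectors, so
$$
1-\operatorname{Re}\langle\omega(p'),\omega(p)\rangle=\tfrac12\|\omega(p)-\omega(p')\|^2=\tfrac h2\,(p-p')\cdot\Sigma(p-p')+O(h^{3/2}).
$$

We turn to the imaginary part. By (6), $\langle\xi,a(p)\rangle$ does not depend on $p$, so there is no term of order $\sqrt h$. Since $\Sigma$ is real,
$$
\operatorname{Im}\langle a(p'),a(p)\rangle=-\operatorname{Re}\langle D\psi,\zeta_{p-p'}\rangle .
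$$
The operator $V_\tau^*D$ is anti-Hermitian, which gives $\langle\xi,DY_p\psi\rangle=-\langle D\psi,V_\tau Y_p\psi\rangle$. Hence, up to a term independent of $p$,
$$
\operatorname{Im}\langle\xi,b(p)\rangle=-\operatorname{Re}\langle D\psi,X_p\xi+V_\tau Y_p\psi\rangle=-u\cdot p+\operatorname{Re}\langle D\psi,\zeta_p\rangle .
$$
The coefficient of $h$ in $\operatorname{Im}\langle\omega(p'),\omega(p)\rangle$ is therefore
$$
\operatorname{Im}\langle a(p'),a(p)\rangle+\operatorname{Im}\langle\xi,b(p)-b(p')\rangle=-u\cdot(p-p').
$$
This proves (5), and Lemma 4 applies. ∎

### III.3 The scale $h$

Here the environment must learn nothing about $p$. This confines the wave function of the meter to one section of $K$.

**Proposition 6.** *At a point of Heisenberg type, every $c>C_H$ is locally attainable at order $1$.*

**Proof.** Choose $y$ and a unit vector $f\in C_c^\infty(\operatorname{int}K_y)$ with $\|\nabla f\|_2^2<c$. For $p\in\operatorname{supp}f$, choose measurably a density matrix $\rho(p)$ with $\operatorname{tr}(\rho(p)F)=(p,y)$, for instance the one of least Hilbert–Schmidt norm.

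Mixing all these states with $I/d$, with weight $\varepsilon$, moves their points to another single section by a homothety of ratio $1-\varepsilon$. Rescaling $f$ accordingly multiplies $\|\nabla f\|_2^2$ by $(1-\varepsilon)^{-2}$. We may thus assume that $\rho(p)\ge\varepsilon I/d$ for some $\varepsilon>0$.

Let $(F_\mu(\tau))_\mu$ be the family formed by $I$, the $H_j(\tau)$ and the $V_\tau^*g_aV_\tau$. For small $\tau$ it is linearly independent, and it has a continuous Hermitian dual family $F_\mu^\sharp(\tau)$ for the trace pairing. Put
$$
\rho_\tau(p)=\rho(p)+\sum_\mu\operatorname{tr}\big[\rho(p)(F_\mu(0)-F_\mu(\tau))\big]\,F^\sharp_\mu(\tau).
$$
For small $\tau$, uniformly in $p$, this is a density matrix, and
$$
\operatorname{tr}\big(\rho_\tau(p)H_j(\tau)\big)=p_j,\qquad\operatorname{tr}\big(\rho_\tau(p)V_\tau^*g_aV_\tau\big)=y_a.
$$

Let $\psi(p)\in A\otimes R$ be its canonical purification. By regularity, $I$ and the $V_\tau^*g_aV_\tau$ span $\mathcal S_\tau$. Hence the marginal of $V_\tau\psi(p)$ on $E$ does not depend on $p$. By uniqueness of purifications, there are unitaries $U(p)$ on $B\otimes R$ such that $\xi=U(p)V_\tau\psi(p)$ does not depend on $p$. The Gram–Schmidt procedure makes them measurable in $(\tau,p)$.

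Now $\omega(p)=\xi+hU(p)\partial_uV_\tau\psi(p)+O(h^2)$, and
$$
\langle\xi,U(p)\partial_uV_\tau\psi(p)\rangle=\langle\psi(p),V_\tau^*\partial_uV_\tau\psi(p)\rangle=-iu\cdot p.
$$
Thus (5) holds with $\Sigma=0$. ∎

### III.4 Localization

We now remove the assumption that $\tau$ is given.

**Proposition 7.** *(i) If $c>C_S$, then $\limsup_n nR_n^{\rm par}(\delta)\le c$ for small $\delta$.*

*(ii) At a point of Heisenberg type, if $c>C_H$, then $\limsup_n n^2R_n^{\rm ad}(\delta)\le c$ for small $\delta$.*

**Proof.** Let $\alpha=\frac12$ in (i) and $\alpha=1$ in (ii). Let $\delta_0$ be given by Proposition 5 or 6. Suppose that, for all large $n_0$, we can use the channel $n_0$ times to produce a point $|\tau|\le\delta_0$ with
$$
\sup_{|\theta|\le\delta}\mathbb E_\theta|\tau-\theta|^4\le c_1n_0^{-4\alpha}.\tag{7}
$$
Take $n_0=\lceil\varepsilon n\rceil$, and spend the other $n_1=n-n_0$ uses on the local strategy at $\tau$. Put $u=n_1^\alpha(\theta-\tau)$. When $|u|>L$, we have $n_1^\alpha|\hat\theta-\theta|\le2|u|$. Therefore
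$$
n_1^{2\alpha}\,\mathbb E_\theta|\hat\theta-\theta|^2\le c+4L^{-2}\,\mathbb E_\theta|u|^4\le c+4c_1\varepsilon^{-4\alpha}L^{-2}.
$$
Let $n\to\infty$, then $L\to\infty$, then $\varepsilon\to0$. It remains to obtain (7).

In case (i), use maximally entangled inputs and a fixed finite informationally complete measurement. Its probability vector satisfies $|\pi(\theta)-\pi(\theta')|\ge c_2|\theta-\theta'|$ on a small ball of radius $\delta\le\delta_0$. Let $\tau$ minimize, on this ball, the distance from $\pi(\tau)$ to the vector of frequencies $\hat\pi$. Then $|\tau-\theta|\le2|\hat\pi-\pi(\theta)|/c_2$, which gives (7). No input depends on $\tau$, so the whole strategy is parallel.

In case (ii), we halve the uncertainty repeatedly, as in iterative phase estimation. Fix $L_0$ with $L_0^2\ge144c$, and an integer $\nu\ge n(L_0)$ with $2L_0/\nu\le\delta_0$. Put $r_k=L_0/(2^k\nu)$, take $\delta\le r_0$, and start from $\tau_0=0$.

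At stage $k=0,\dots,\ell-1$, run the local strategy at $\tau_k$, with radius $L_0$ and $2^k\nu$ uses, independently $24(\ell-k)$ times. Let $\tau_{k+1}$ be an output which has more than half of the outputs within distance $r_k/3$. If there is none, put $\tau_{k+1}=\tau_k$. We always have $|\tau_{k+1}-\tau_k|\le r_k$, so $|\tau_k|\le\delta_0$.

Suppose that $|\tau_k-\theta|\le r_k$. By Markov's inequality, each output is within $r_k/6$ of $\theta$ with probability at least $3/4$. By Hoeffding's inequality, more than half of them are, except with probability $e^{-3(\ell-k)}$. In that case $|\tau_{k+1}-\theta|\le r_k/3+r_k/6=r_{k+1}$.

If the first failure occurs at stage $k$, then $|\tau_\ell-\theta|\le3r_k$. Hence
$$
\mathbb E_\theta|\tau_\ell-\theta|^4\le r_\ell^4\Big(1+81\sum_{j\ge1}(16e^{-3})^j\Big),
$$
and the series converges. The number of uses is at most $48\cdot2^\ell\nu$. For the largest $\ell$ such that this is at most $n_0$, we have $r_\ell\le96L_0/n_0$. This proves (7). ∎

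## IV. Precision theorems

### IV.1 The standard quantum limit

**Theorem 8.** *At a regular point of standard type,*
$$
\lim_{L\to\infty}\liminf_{n\to\infty}\ nR_n(L/\sqrt n)=\lim_{\delta\to0}\limsup_{n\to\infty}\ nR_n^{\rm par}(\delta)=C_S .
$$
*In particular, if $\delta_n\to0$ and $\sqrt n\,\delta_n\to\infty$, the three risks $R_n(\delta_n)$, $R_n^{\rm ad}(\delta_n)$ and $R_n^{\rm par}(\delta_n)$ are asymptotic to $C_S/n$.*

**Remarks**

– The theorem includes the mixed case, in which only some directions are standard.

– For $m=1$ and fixed $\rho$, the least $\Sigma$ in (3) is the inverse of $4\min_g\operatorname{tr}(\rho D(1,g)^*D(1,g))$, where $(1,g)\in\mathcal T$. The minimax theorem then gives $C_S^{-1}=4\min_g\|D(1,g)\|^2$, the constant of [Z-J].

**Proof.** By Proposition 7(i) and monotonicity, it is enough to show that the first limit, say $c$, is at least $C_S$. We know that $c$ is finite. Choose a sequence of integers $n$, radii $r=L/\sqrt n$ with $L\to\infty$ and $r\to0$, and strategies whose maximal risk on $|\theta|\le r$ is at most $(c+o(1))/n$. We shall extract from them a solution of (3).

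By regularity, the map $(v,g)\mapsto v\cdot H(\theta)-V_\theta^*gV_\theta$ has constant rank. Our basis of $\mathcal T$ thus extends to a smooth basis $(v_a(\theta),g_a(\theta))$ of its kernel. Let $D_a(\theta)$ be the corresponding operators, so that $V_\theta^*D_a(\theta)=0$.

Put $\Psi_\theta=\Psi[V_\theta]$. Let $\Phi_a=\Phi(D_a(\theta))$ and $\rho_\theta$ be given by Lemma 1(iii) for $V_\theta$. By multilinearity,
$$
\Phi_a=\partial_{v_a}\Psi_\theta+i\sum_lg_a^{(l)}\Psi_\theta,
$$
where $g_a^{(l)}$ acts on the $l$-th copy of $E$ and commutes with $Q$. The bias $\beta_j(\theta)=\langle\Psi_\theta,(Q_j-\theta_j)\Psi_\theta\rangle$ therefore satisfies
$$
2\operatorname{Re}\langle\Phi_a,(Q_j-\theta_j)\Psi_\theta\rangle=\partial_{v_a}\beta_j+(v_a)_j.\tag{8}
$$

Fix a real smooth function $\gamma_1$ supported in the unit ball, with $\|\gamma_1\|_2=1$. Put $\gamma(\theta)=r^{-m/2}\gamma_1(\theta/r)$ and $b_a=\partial_{v_a}\gamma+\frac12\gamma\operatorname{div}v_a$. In $L^2(d\theta;\mathcal G\otimes E^{\otimes n})$, consider the vectors
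$$
\mathbf f_a=\frac2{\sqrt n}\big(\gamma\Phi_a+b_a\Psi_\theta\big),\qquad\mathbf e_j=\sqrt n\,\gamma\,(Q_j-\theta_j)\Psi_\theta .
$$
We compute the three blocks of their Gram matrix.

Since the $Q_j$ commute, the matrix $\langle\mathbf e_i,\mathbf e_j\rangle$ is *real*. Its trace is $n$ times the risk averaged against $\gamma^2$, so it is at most $c+o(1)$.

Since $2\gamma b_a=\operatorname{div}(\gamma^2v_a)$, equation (8) gives
$$
\operatorname{Re}\langle\mathbf f_a,\mathbf e_j\rangle=\int\big(\operatorname{div}(\gamma^2\beta_jv_a)+\gamma^2(v_a)_j\big)\,d\theta=(v_a(0))_j+O(r).
$$

Finally, put $\bar\rho=\int\gamma^2\rho_\theta\,d\theta$. Lemma 1(iii) gives
$$
\langle\mathbf f_a,\mathbf f_{a'}\rangle=4\int\gamma^2\operatorname{tr}\big(\rho_\theta D_a(\theta)^*D_{a'}(\theta)\big)d\theta+\frac4n\int b_ab_{a'}\,d\theta=G(\bar\rho)_{aa'}+O(r)+O(L^{-2}).
$$

These Gram matrices are positive with bounded diagonal. Along a subsequence they converge, and so does $\bar\rho$. The limit satisfies (3) with $\operatorname{tr}\Sigma\le c$. Proposition 3 gives $C_S\le c$. ∎

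### IV.2 The Heisenberg limit

**Theorem 9.** *At a regular point of Heisenberg type,*
$$
\lim_{L\to\infty}\liminf_{n\to\infty}n^2R_n(L/n)=\lim_{L\to\infty}\limsup_{n\to\infty}n^2R_n^{\rm par}(L/n)=\lim_{\delta\to0}\limsup_{n\to\infty}n^2R_n^{\rm ad}(\delta)=C_H .
$$
*In particular, if $\delta_n\to0$ and $n\delta_n\to\infty$, then $R_n(\delta_n)$ and $R_n^{\rm ad}(\delta_n)$ are asymptotic to $C_H/n^2$.*

**Remarks**

– On a fixed neighbourhood our strategy uses classical feedback, because the code of Proposition 6 depends on $\tau$. We do not claim that this feedback can be avoided.

– For unitary channels $\mathcal S=\mathbb RI$. Thus $C_H$ is the first Dirichlet eigenvalue of the joint numerical range of the generators, whether or not they commute.

– For $m=1$ the sections are intervals. By duality between the trace norm and the operator norm, the longest has length $2\min_{S\in\mathcal S}\|H-S\|$. Hence
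$$
C_H=\frac{\pi^2}{4\min_{S\in\mathcal S}\|H-S\|^2},
$$
which extends the $\pi$-corrected limit of [GDWB] to noisy channels.

We use the Paley–Wiener–Schwartz theorem in the following form [Hör, Theorem 7.3.1]. If $K$ is compact and convex, an entire function bounded by $\exp(\max_{k\in K}k\cdot\operatorname{Im}z)$ is of the form $z\mapsto\mu(e^{-iz\cdot k})$, for a distribution $\mu$ supported in $K$.

**Proof.** The upper bounds are Propositions 6 and 7(ii). For the lower bound, take any strategy, and write its maximal risk on $|\theta|\le L/n$ as $\mathcal R/n^2$.

*Reduction to a Hamiltonian perturbation.* We add $s$ fictitious parameters, which act on the environment only. For $z=(x,t)\in\mathbb R^m\times\mathbb R^s$, put
$$
U_z=e^{-it\cdot g}V_x,\qquad W_z=Ve^{-iz\cdot F},
$$
where $g=(g_1,\dots,g_s)$ is as in the definition of $K$. The isometry $U_z$ dilates $\mathcal N_x$ for every $t$. Moreover $V^*U_z=I-iz\cdot F+O(|z|^2)$, so $W_z^*U_z=I+O(|z|^2)$. For fixed $L$, Lemma 2 gives
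$$
\sup_{|z|\le L}\big\|\Psi[U_{z/n}]-\Psi[W_{z/n}]\big\|=O(L/\sqrt n),\tag{9}
$$
uniformly in the strategy.

*Band limitation.* The function $z\mapsto\Psi[W_{z/n}]$ is entire, takes values in a finite-dimensional space, and has norm $1$ for real $z$. For any matrix $T$, the norm of $e^T$ is at most the exponential of the largest eigenvalue of $(T+T^*)/2$. Lemma 1(i) thus gives
$$
\|\Psi[W_{z/n}]\|\le\|e^{-iz\cdot F/n}\|^n\le\exp\Big(\max_{k\in K}k\cdot\operatorname{Im}z\Big).
$$
Denote by a hat the unitary Fourier transform with kernel $e^{iz\cdot k}$, where $k=(p,y)$. The transform of $z\mapsto\Psi[W_{z/n}]$ is then supported in $K$.

Fix a smooth function $\gamma_1$ supported in the unit ball of $\mathbb R^{m+s}$, with $\|\gamma_1\|_2=1$. Put
$$
\gamma_L(z)=L^{-(m+s)/2}\gamma_1(z/L),\qquad\Xi(z)=\gamma_L(z)\Psi[U_{z/n}],\qquad\varphi(k)=\|\hat\Xi(k)\|.
$$
Then $\varphi$ is Lipschitz and $\|\varphi\|_2=1$.

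Fix $\varepsilon>0$, and let $\Delta$ be the $L^2$ norm of $\varphi$ on $\{\operatorname{dist}(k,K)>\varepsilon\}$. Cutting off $\hat\gamma_L$ smoothly, we obtain Schwartz functions $\gamma'_L$ whose transforms are supported in the ball of radius $\varepsilon$, with $\|\gamma_L-\gamma_L'\|_2\to0$ as $L\to\infty$. The transform of $\gamma'_L(z)\Psi[W_{z/n}]$ vanishes where $\operatorname{dist}(k,K)>\varepsilon$. By (9) and Plancherel's theorem,
$$
\Delta\le O(L/\sqrt n)+\|\gamma_L-\gamma'_L\|_2.\tag{10}
$$

*The risk controls the gradient.* Since $Q_j$ is self-adjoint,
$$
\partial_{p_j}\varphi^2=2\operatorname{Re}\big\langle\hat\Xi,(\partial_{p_j}-inQ_j)\hat\Xi\big\rangle.
$$
Hence $|\partial_{p_j}\varphi|\le\|(\partial_{p_j}-inQ_j)\hat\Xi\|$ almost everywhere. Using Plancherel's theorem again,
$$
\|\nabla_p\varphi\|_2^2\le\sum_j\int\|(x_j-nQ_j)\Xi(z)\|^2dz\le\mathcal R.\tag{11}
$$

*Conclusion.* Let $\eta>0$, and let $K'$ be the dilation of $K$ by $1+\eta$ about an interior point. Its sections satisfy $\lambda_1(K_y')\ge C_H/(1+\eta)^2$. Choose $\varepsilon$ so small that the closed $2\varepsilon$-neighbourhood of $K$ lies in the interior of $K'$. Put
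$$
\kappa(k)=\min\big\{1,\ \big(2-\operatorname{dist}(k,K)/\varepsilon\big)_+\big\}.
$$
For each $y$, the function $(\kappa\varphi)(\cdot,y)$ is Lipschitz, with compact support in the interior of $K'_y$. Apply the definition of $\lambda_1$ to it and integrate over $y$. With (11), we get
$$
\frac{\sqrt{C_H}}{1+\eta}\,(1-\Delta)\le\frac{\sqrt{C_H}}{1+\eta}\,\|\kappa\varphi\|_2\le\|\nabla_p(\kappa\varphi)\|_2\le\sqrt{\mathcal R}+\frac\Delta\varepsilon .
$$
The bound (10) does not depend on the strategy. Let $n\to\infty$, then $L\to\infty$, then $\eta\to0$. The first limit in the theorem is at least $C_H$, and the other statements follow by monotonicity. ∎

### IV.3 Lossy probes

Let $U_\theta=e^{-i\theta\cdot\Gamma}$ on $A$, where $I,\Gamma_1,\dots,\Gamma_m$ are Hermitian and linearly independent. The probe survives with probability $\eta\in(0,1)$, and is otherwise replaced by an orthogonal flag $\perp$. Let $C_1$ be the infimum, over unit vectors $\psi\in A\otimes R$, of the Holevo bound at $0$ of the noiseless pure family $U_\theta\psi$.

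**Corollary 10.** *For this channel, Theorem 8 holds with*
$$
C_S=\frac{1-\eta}\eta\,C_1 .
$$

The factor $(1-\eta)/\eta$, familiar for one phase [DKG], is thus exact for any set of generators.

**Proof.** Take $E=\mathbb Ce_0\oplus A$ and
$$
V_\theta\phi=\sqrt\eta\,U_\theta\phi\otimes e_0+\sqrt{1-\eta}\,\perp\otimes\,\phi .
$$
Write $g$ in blocks: a scalar $g_0$, a vector $b\in A$ and an operator $g_1$ on $A$. Then $V_\theta^*gV_\theta=\eta g_0+(1-\eta)g_1$, so $\mathcal S_\theta$ contains all Hermitian operators. The origin is regular and of standard type.

Put $T=v\cdot\Gamma-g_0$. The space $\mathcal T$ is defined by $(1-\eta)g_1=\eta T$, and on it
$$
-iD(v,g)\phi=-\sqrt\eta\,T\phi\otimes e_0+\frac{\eta}{\sqrt{1-\eta}}\perp\otimes\,T\phi+\sqrt\eta\,\phi\otimes b+\sqrt{1-\eta}\,\langle b,\phi\rangle\perp\otimes\,e_0 .
$$
The four terms lie in orthogonal subspaces.

Fix $\rho$, and put $\Gamma_j'=\Gamma_j-\operatorname{tr}(\rho\Gamma_j)$. Choose a basis of $\mathcal T$ made of the $m$ elements with $T=\Gamma'_j$ and $b=0$, and of elements with $v=0$. The latter are orthogonal to the former for $G(\rho)$, and can be dropped from (3). What remains is
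$$
G(\rho)_{ij}=\frac{4\eta}{1-\eta}\operatorname{tr}(\rho\Gamma'_i\Gamma'_j),\qquad\operatorname{Re}N=I.
$$
Without the factor $\eta/(1-\eta)$, this is the program (3) of the family of states $U_\theta\psi$, where $\psi$ purifies $\rho$. Its value is the Holevo bound of that family. Rescale and minimize over $\rho$. ∎

### IV.4 Estimation of a von Neumann measurement

Consider an apparatus which measures $\mathbb C^d$ in an unknown basis and returns only the outcome:
$$
\mathcal N_\theta(\rho)=\sum_k\langle k|U_\theta\rho U_\theta^*|k\rangle\,|k\rangle\langle k|,\qquad U_\theta=e^{-i\theta\cdot H}.
$$
Here $H_1,\dots,H_{d^2-d}$ is a Hilbert–Schmidt orthonormal basis of the Hermitian matrices with zero diagonal. Let $\mathcal E_d$ be the convex body of positive matrices with unit diagonal, with the Hilbert–Schmidt metric.

**Corollary 11.** *For this channel, Theorem 9 holds with $C_H=d^2\lambda_1(\mathcal E_d)$.*

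**Proof.** The Kraus operators are $|k\rangle\langle k|U_\theta$. Thus $\mathcal S_\theta$ is the space of real diagonal matrices, conjugated by $U_\theta$. The origin is regular and of Heisenberg type, and $K_y$ is isometric to the set of density matrices with diagonal $y$.

The sections obtained by permuting the entries of $y$ are congruent. Their Minkowski average lies in the section with uniform diagonal. The eigenvalue $\lambda_1$ decreases when the set grows, and it is convex under Minkowski combinations of convex bodies [B-L]. The infimum is therefore attained on the uniform section, which is $\mathcal E_d/d$. ∎

For $d=2$, the body $\mathcal E_2$ is a disc of radius $\sqrt2$, and the measurement axis is tilted by the angle $\sqrt2\,|\theta|$. The optimal local mean square angular error for finding the axis of a spin measurement from $n$ uses is thus asymptotic to
$$
\frac{4j_{0,1}^2}{n^2}\approx\frac{23.13}{n^2},
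$$
where $j_{0,1}$ is the first zero of the Bessel function $J_0$.

## References

[Abb] Abbasgholinejad E. et al., "Error-corrected function estimation advantage in multiparameter Hamiltonians", arXiv:2609.16226.

[A-D] Albarelli F., Demkowicz-Dobrzański R., "Probe incompatibility in multiparameter noisy quantum metrology", *Phys. Rev. X* 12 (2022), 011039.

[And] Anderson R.F.V., "The Weyl functional calculus", *J. Funct. Anal.* 4 (1969), 240–267.

[A-P] Attal S., Pautrat Y., "From repeated to continuous quantum interactions", *Ann. Henri Poincaré* 7 (2006), 59–104.

[BMQ] Bavaresco J., Murao M., Quintino M.T., "Strict hierarchy between parallel, sequential, and indefinite-causal-order strategies for channel discrimination", *Phys. Rev. Lett.* 127 (2021), 200504.

[B-L] Brascamp H.J., Lieb E.H., "On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation", *J. Funct. Anal.* 22 (1976), 366–389.

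[CDP] Chiribella G., D'Ariano G.M., Perinotti P., "Theoretical framework for quantum networks", *Phys. Rev. A* 80 (2009), 022339.

[Chr] Christandl M. et al., "Asymptotic performance of port-based teleportation", *Comm. Math. Phys.* 381 (2021), 379–451.

[DKG] Demkowicz-Dobrzański R., Kołodyński J., Guţă M., "The elusive Heisenberg limit in quantum-enhanced metrology", *Nat. Commun.* 3 (2012), 1063.

[D-M] Demkowicz-Dobrzański R., Maccone L., "Using entanglement against noise in quantum metrology", *Phys. Rev. Lett.* 113 (2014), 250801.

[F-I] Fujiwara A., Imai H., "A fibre bundle over manifolds of quantum channels and its application to quantum statistics", *J. Phys. A* 41 (2008), 255304.

[G-G] Gill R.D., Guţă M., "On asymptotic quantum statistical inference", arXiv:1112.2078.

[GD1] Górecki W., Demkowicz-Dobrzański R., "Multiple-phase quantum interferometry: real and apparent gains of measuring all the phases simultaneously", *Phys. Rev. Lett.* 128 (2022), 040504.

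[GD2] Górecki W., Demkowicz-Dobrzański R., "Multiparameter quantum metrology in the Heisenberg limit regime: many repetition scenario vs. full optimization", arXiv:2203.09541.

[GDWB] Górecki W., Demkowicz-Dobrzański R., Wiseman H.M., Berry D.W., "π-corrected Heisenberg limit", *Phys. Rev. Lett.* 124 (2020), 030501.

[GZJD] Górecki W., Zhou S., Jiang L., Demkowicz-Dobrzański R., "Optimal probes and error-correction schemes in multi-parameter quantum metrology", *Quantum* 4 (2020), 288.

[GJK] Guţă M., Janssens B., Kahn J., "Optimal estimation of qubit states with continuous time measurements", arXiv:quant-ph/0608074.

[Ha1] Hayashi M., "Comparison between the Cramer-Rao and the mini-max approaches in quantum channel estimation", *Comm. Math. Phys.* 304 (2011), 689–709.

[Ha2] Hayashi M., "Asymptotic attainability of the channel RLD Fisher-information bound", arXiv:2611.16578.

[H-O] Hayashi M., Ouyang Y., "Multiparameter quantum metrology for general and adaptive strategies", arXiv:2611.01027.

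[Hol] Holevo A.S., *Probabilistic and statistical aspects of quantum theory*, North-Holland, 1982.

[Hör] Hörmander L., *The analysis of linear partial differential operators I*, Springer, 1983.

[K-G] Kahn J., Guţă M., "Local asymptotic normality for finite dimensional quantum systems", arXiv:0804.3876.

[K-W] Katariya V., Wilde M.M., "RLD Fisher information bound for multiparameter estimation of quantum channels", *New J. Phys.* 23 (2021), 073040.

[KGAD] Kurdziałek S., Górecki W., Albarelli F., Demkowicz-Dobrzański R., "Using adaptiveness and causal superpositions against noise in quantum metrology", arXiv:2212.08106.

[Li] Li L., Hu Z., Chen L., Yang Y., Yuan H., "Optimal strategies for multi-parameter quantum metrology", arXiv:2608.01114.

[Mat] Matsumoto K., "A new approach to the Cramér-Rao-type bound of the pure-state model", *J. Phys. A* 35 (2002), 3111.

[Tan] Tanggara A., Conlon L.O., Gorshkov A.V., Bharti K., "Optimal noisy sequential multiparameter quantum sensing", arXiv:2609.30398.

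[WLP] Wei W., Li Y., Pang S., "Fundamental limits of quantum metrology beyond fixed causal order", arXiv:2609.05355.

[YFG] Yamagata K., Fujiwara A., Gill R.D., "Quantum local asymptotic normality based on a new quantum likelihood ratio", arXiv:1210.3749.

[Yua] Yuan H., "Sequential feedback scheme outperforms the parallel scheme for Hamiltonian parameter estimation", *Phys. Rev. Lett.* 117 (2016), 160801.

[Zho] Zhou S., "Quantum metrology of mixed states via purification", arXiv:2605.03975.

[Z-J] Zhou S., Jiang L., "Asymptotic theory of quantum channel estimation", *PRX Quantum* 2 (2021), 010343.

[ZZPJ] Zhou S., Zhang M., Preskill J., Jiang L., "Achieving the Heisenberg limit in quantum metrology using quantum error correction", *Nat. Commun.* 9 (2018), 78.
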